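\documentclass{elsart}

\usepackage{natbib}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}

\begin{frontmatter}

\title{Generic Uniqueness from Conditionals and Marginals is a Combinatorial Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what an arbitrary collection of conditionals and marginals reveals about a generic joint distribution. For discrete variables, the dimension of the space of compatible conditionals is the minimum, over all partitions of the collection, of a count of interaction parameters. The coarsest minimizing partition decides whether the joint distribution is unique, identifies the conditionals and generalized odds ratios that are determined, and gives local equations for compatibility. For continuous variables we prove a dichotomy: either a generic density is determined or no positive continuous density is, according to a simple condition on the index sets.
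\end{abstract}

\begin{keyword}
Conditional specification, Odds ratios, Dilworth truncation, Completeness
\end{keyword}

\end{frontmatter}

\section{Introduction}

A joint distribution is often known only through some of its conditionals and marginals. Spatial models are built this way \citep{Besag1974}, and statistical agencies publish tables of rates in place of confidential tables of counts \citep{Dobra2009,SZP2015}. The modeler hopes that the pieces pin down the distribution, and the agency hopes that they do not.

Any such description raises a question of existence and a question of uniqueness. \citet{SS2006} settled existence for full conditionals, which involve every variable: the compatible arrays form a unimodular toric variety, cut out by the circuit binomials of a bipartite graph. \citet{Morton2013} extended this to conditioning on arbitrary events. Once variables are also summed out, the parametrization is no longer monomial. Uniqueness in this generality was taken up by \citet{GS1993}. Their combinatorial condition is sufficient but not necessary \citep{GS1999}, and the answer in fact depends on the distribution and on the numbers of levels. \citet{Arnold1999} give linear systems that decide the matter for given numerical arrays, and \citet{SF2004} work out two-way tables. We know of no earlier criterion, in terms of the index sets and numbers of levels, for a general collection to determine a typical distribution.

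Let $X_1,\ldots,X_n$ be random variables, where $X_j$ has $d_j\ge2$ levels. For $S\subseteq[n]$ put
$$d_S=\prod_{j\in S}d_j,\qquad h_S=\prod_{j\in S}(d_j-1),\qquad D=d_{[n]}.$$
A \emph{table} is a joint distribution of the $X_j$. A \emph{collection} $\Delta$ is a list of pairs $(A_1,B_1),\ldots,(A_m,B_m)$, each consisting of two disjoint subsets of $[n]$ with $A_i\ne\emptyset$. We write $M_i=A_i\cup B_i$. The pair $(A_i,B_i)$ stands for the conditional $p(x_{A_i}|x_{B_i})$, which is a marginal when $B_i=\emptyset$. Let $\phi_\Delta$ send a positive table to its $m$ conditionals. The image $\mathcal C_\Delta$ is the \emph{space of compatible conditionals}. A quantity is \emph{determined} at $p$ if it has the same value for all positive tables $q$ with $\phi_\Delta(q)=\phi_\Delta(p)$. A statement holds for a \emph{generic} table if it holds outside a proper algebraic subset of the simplex.

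\begin{prob}
Given $\Delta$ and $d_1,\ldots,d_n$, what is the dimension of $\mathcal C_\Delta$? When is a generic table determined, and if it is not, which of its features are?
\end{prob}

Comparing the number of released parameters with $D-1$ does not solve this problem, because a subcollection can be redundant while the whole collection says too little. We show that counting does solve it if every grouping of the conditionals is tried.

For a nonempty set $I\subseteq[m]$, let $B_I=\bigcap_{i\in I}B_i$. Define the set of \emph{effects} of $I$ and its weight by
$$\mathcal E(I)=\{L:\ L\subseteq M_i\mbox{ for some }i\in I,\ L\not\subseteq B_I\},\qquad \rho(I)=\sum_{L\in\mathcal E(I)}h_L .$$
For a partition $\pi$ of $[m]$ put $\rho(\pi)=\sum_{I\in\pi}\rho(I)$. Let $\Delta_\pi$ be the collection of conditionals $p(x_{M_i\setminus B_I}|x_{B_I})$ for $i\in I\in\pi$. These always determine the conditionals in $\Delta$. We call $p(x_A|x_B)$ \emph{visible} in $\pi$ if there are $i\in I\in\pi$ with $B_I\subseteq B$ and $A\cup B\subseteq M_i$.

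Our first theorem is the solution for discrete variables.

\begin{thm}\label{thm:main}
Among the partitions minimizing $\rho(\pi)$ there is one, $\pi^*$, that all the others refine. It has the following properties.
\begin{enumerate}
\item The dimension of $\mathcal C_\Delta$ is $\rho(\pi^*)$.
\item If $\rho(\pi)\ge D-1$ for every partition $\pi$, then a generic table is determined. Otherwise no positive table is determined.
\item For generic $p$, a positive table has the $\Delta$-conditionals of $p$ if and only if it has the $\Delta_{\pi^*}$-conditionals of $p$.
\item For generic $p$, a conditional $p(x_A|x_B)$ is determined if and only if it is visible in $\pi^*$.
\end{enumerate}
\end{thm}

The same partition tells which generalized odds ratios are determined (Corollary \ref{cor:odds}) and gives local equations for compatibility (Corollary \ref{cor:compat}).

The question of Gelman and Speed also concerns densities. Let $\mathcal P$ be the space of positive continuous probability densities on $[0,1]^n$, with the uniform metric. Here \emph{generic} means belonging to a countable intersection of dense open subsets of $\mathcal P$, and \emph{determined} means determined among all probability densities. Call a nonempty set $L\subseteq[n]$ \emph{blocking} if every $i$ satisfies
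$$M_i\subsetneq L\qquad\mbox{or}\qquad L\subseteq B_i .$$

\begin{thm}\label{thm:cont}
For any collection $\Delta$ the following are equivalent.
\begin{enumerate}
\item There is no blocking set.
\item A generic density in $\mathcal P$ is determined.
\item At least one density in $\mathcal P$ is determined.
\item For some choice of $d_1,\ldots,d_n$, a generic table is determined.
\end{enumerate}
\end{thm}

The first condition is checked by a greedy procedure with at most $n$ steps. Theorem \ref{thm:cont2} goes further and lists all the conditionals that are determined for a generic density.

The discrete results build on the theorem of \citet{Lovasz1977} about generic hyperplane sections of subspace arrangements, which is familiar from rigidity theory \citep{LY1982}. Closely related is the work of \citet{Li2018}, who found the dimension, multidegree and determinantal equations of the image of a projective space under any product of linear projections. Applied to $\phi_\Delta$, either result expresses the dimension as an optimization problem indexed by all rows of all the conditional arrays. Our contribution in the discrete case is to show that only partitions of the $m$ conditionals matter, and to read off from the optimal one everything that is determined. For densities we use a strengthening of the completeness condition of nonparametric identification \citep{NP2003}. Genericity results for ordinary completeness are due to \citet{Andrews2017} and \citet{CCLN2014}.

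Section 2 explains the count for two random variables. Section 3 develops the linear algebra, and Section 4 proves Theorem \ref{thm:main} and its corollaries. Section 5 treats continuous variables. Section 6 contains trivariate examples.

\section{Two random variables}

The bivariate cases are known \citep{Arnold1999,SF2004}, and they show what the two ingredients of the count mean. Since $\sum_{L\subseteq S}h_L=d_S$, the number $\rho(\{i\})=d_{M_i}-d_{B_i}$ counts the free entries of the $i$th array. The number $\rho(I)$ counts the free parameters in the $M_i$-marginals, $i\in I$, of the conditional distribution given $X_{B_I}$. All the arrays indexed by $I$ are functions of these parameters. Every partition therefore gives an upper bound on the dimension, and Theorem \ref{thm:main} says that the best of these bounds is exact.

\begin{exmp}
Take $p(x_1|x_2)$ and $p(x_2|x_1)$. Keeping them apart costs $2d_1d_2-d_1-d_2$, and grouping them costs $d_1d_2-1$. The second number is smaller, so the table is determined. The difference $(d_1-1)(d_2-1)$ is the codimension of $\mathcal C_\Delta$. It is the number of independent odds ratios on which the two arrays must agree.
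\end{exmp}

\begin{exmp}
Take $p(x_1|x_2)$ and $p(x_1)$. The two partitions cost $(d_2+1)(d_1-1)$ and $d_1d_2-1$, and the difference is $d_1-d_2$. So a generic table is determined exactly when $d_1\ge d_2$. To see this directly, note that a table with the same first conditional has the form $q_{kl}=t_lp_{kl}$. It has the same marginal if
$$\sum_l p_{kl}(t_l-1)=0\qquad\mbox{for all }k.$$
Uniqueness holds when the columns of $p$ are linearly independent.
\end{exmp}

For continuous variables the last equation becomes $\mathbb E[t(X_2)-1|X_1]=0$, and independence of the columns becomes completeness. In general there is one multiplier $t$ for each row of each conditional array. The main task is to find out which multipliers are forced to be equal.

\section{Generic hyperplane sections}

In this section $(U_e)_{e\in R}$ is any finite family of nonzero spaces of linear forms on $\mathbb R^D$. A point $p$ is \emph{admissible} if no $U_e$ vanishes identically at $p$. For nonempty $E\subseteq R$ put
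$$U_E=\sum_{e\in E}U_e,\qquad W_E(p)=\{u\in U_E:\ u(p)=0\}.$$
Write $W_e$ for $W_{\{e\}}$. Let $W(p)=\sum_{e\in R}W_e(p)$, and let $K(p)\subseteq\mathbb R^D$ be the zero set of $W(p)$. For admissible $p$, a point $q$ lies in $K(p)$ exactly when there are numbers $t_e(q)$ with
\begin{equation}\label{eq:mult}
u(q)=t_e(q)\,u(p)\qquad\mbox{for all }e\in R\mbox{ and }u\in U_e .
\end{equation}
The \emph{multipliers} $t_e$ are linear functions on $K(p)$.

A \emph{relation} at $p$ is a tuple $(\lambda_e)$ with $\lambda_e\in W_e(p)$ and $\sum_e\lambda_e=0$. The relations form the kernel of the map
\begin{equation}\label{eq:rel}
(\lambda_e)\longmapsto\Big(\sum_e\lambda_e,\ (\lambda_e(p))_{e\in R}\Big)
\end{equation}
on $\bigoplus_eU_e$. For admissible $p$ this kernel has dimension $\sum_e(\dim U_e-1)-\dim W(p)$. The map depends polynomially on $p$, so $\dim W(p)$ takes its maximum value outside a proper algebraic subset.

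\begin{lem}\label{lem:direct}
Suppose that $p$ is admissible, that $\dim W$ is constant near $p$, and that the functions $t_e$ are pairwise distinct. Then the sum $\sum_eW_e(p)$ is direct.
\end{lem}

\begin{pf}
Let $(\lambda_e)$ be a relation at $p$, and let $q\in K(p)$ and $w\in\mathbb R^D$. The map (\ref{eq:rel}) has constant rank near $p$. Hence $(\lambda_e)$ extends to a differentiable family $(\lambda_e^s)$ of relations at $p+sw$, for small $s$. Differentiating at $s=0$ gives forms $\dot\lambda_e\in U_e$ with
$$\sum_e\dot\lambda_e=0,\qquad \dot\lambda_e(p)=-\lambda_e(w).$$
Evaluate the first equation at $q$ and use (\ref{eq:mult}):
$$0=\sum_et_e(q)\dot\lambda_e(p)=-\sum_et_e(q)\lambda_e(w).$$
Since $w$ is arbitrary, $(t_e(q)\lambda_e)$ is again a relation. Repeating the argument shows that $\sum_et_e(q)^k\lambda_e=0$ for every $k\ge0$. Choose $q$ so that the numbers $t_e(q)$ are distinct. The Vandermonde matrix is then invertible, so every $\lambda_e$ is zero. \qed
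\end{pf}

Define the \emph{cost} of a partition $\sigma$ of $R$ to be $\kappa(\sigma)=\sum_{E\in\sigma}(\dim U_E-1)$, and let $r$ be the minimum cost. The dimension formula in the next result is the theorem of \citet{Lovasz1977}; see \citet{RW2019} and \citet{ADT2025} for other proofs. We include a proof because we need the description of the optimal partition by multipliers.

\begin{prop}\label{prop:lovasz}
There is a partition $\sigma^*$ of cost $r$ that every partition of cost $r$ refines. Every admissible $p$ satisfies $\dim W(p)\le r$. For generic $p$ equality holds,
$$W(p)=\bigoplus_{E\in\sigma^*}W_E(p),$$
and the blocks of $\sigma^*$ are the classes of indices with equal multipliers.
\end{prop}

\begin{pf}
For any partition $\sigma$ and admissible $p$ we have
\begin{equation}\label{eq:incl}
W(p)\subseteq\sum_{E\in\sigma}W_E(p),
\end{equation}
so $\dim W(p)\le\kappa(\sigma)$. Take an admissible $p$ at which the right side of (\ref{eq:incl}) has maximal dimension for each of the finitely many $\sigma$. This holds generically, and these dimensions are constant near $p$.

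Let $\sigma^*$ be the partition into classes with equal multipliers. For $E\in\sigma^*$, equation (\ref{eq:mult}) holds on all of $U_E$, so $W_E(p)$ vanishes on $K(p)$. Thus (\ref{eq:incl}) is an equality for $\sigma^*$. The family $(U_E)_{E\in\sigma^*}$ therefore has the same space $K(p)$, and its multipliers are distinct. By Lemma \ref{lem:direct} the sum of the $W_E(p)$ is direct. Hence $\dim W(p)=\kappa(\sigma^*)$, and this number must be $r$.

If $\sigma$ is any partition of cost $r$, then (\ref{eq:incl}) is an equality by dimension. So $W_E(p)$ vanishes on $K(p)$ for each $E\in\sigma$, which makes the multipliers equal within $E$. Therefore $\sigma$ refines $\sigma^*$. In particular, $\sigma^*$ does not depend on the generic point $p$. \qed
\end{pf}

\begin{cor}\label{cor:add}
Let $U_0$ be a further space of linear forms with $\dim U_0\ge2$. For generic $p$, the space $W_0(p)=\{u\in U_0:u(p)=0\}$ vanishes on $K(p)$ if and only if $U_0\subseteq U_E$ for some $E\in\sigma^*$.
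\end{cor}

\begin{pf}
The condition is sufficient by Proposition \ref{prop:lovasz}. For the converse, let $p$ be generic both for the family and for its enlargement by $U_0$. If $W_0(p)$ vanishes on $K(p)$, the enlargement changes neither $W(p)$ nor the old multipliers. Its optimal partition thus has cost $r$, and arises from $\sigma^*$ by inserting the index $0$. A new singleton block would add $\dim U_0-1>0$ to the cost. So $0$ joins a block $E$ without increasing $\dim U_E$. \qed
\end{pf}

\section{The main algebraic result}

We now return to conditionals. Identify a function $u$ of $x=(x_1,\ldots,x_n)$ with the linear form $q\mapsto\sum_xu(x)q(x)$, and let $V_S$ be the space of functions of $x_S$. Let $H_L$ consist of the functions of $x_L$ that sum to zero over each single variable in $L$. The usual decomposition into interactions reads
$$V_S=\bigoplus_{L\subseteq S}H_L,\qquad \dim H_L=h_L$$
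\citep[see, e.g.,][]{HS2002}.

A \emph{row} is a pair $e=(i,b)$, where $b$ is a value of $x_{B_i}$. Let $R$ be the set of rows. Let $U_{(i,b)}$ be spanned by the indicator functions $u^i_{ab}$ of the events $\{x_{A_i}=a,\ x_{B_i}=b\}$, as $a$ varies. Every positive table $p$ is admissible. By (\ref{eq:mult}), a positive table $q$ satisfies $\phi_\Delta(q)=\phi_\Delta(p)$ exactly when $q\in K(p)$. Likewise, the kernel of the differential of $\phi_\Delta$ at $p$ consists of the vectors in $K(p)$ with coordinate sum zero. The rank of the differential is therefore $\dim W(p)$. All of these conditions are invariant under scaling $p$, so genericity in $\mathbb R^D$ gives genericity in the simplex.

\begin{defn}
For nonempty $I\subseteq[m]$ and a value $c$ of $x_{B_I}$, the \emph{slice} $E(I,c)$ is the set of rows $(i,b)$ such that $i\in I$ and $b$ restricts to $c$. We write $U_{I,c}$ for $U_{E(I,c)}$. For a partition $\pi$ of $[m]$, let $\hat\pi$ be the partition of $R$ into the slices of the blocks of $\pi$.
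\end{defn}

Functions in $U_{I,c}$ are supported on $\{x_{B_I}=c\}$. Hence $\sum_{i\in I}V_{M_i}$ is the direct sum of the $d_{B_I}$ spaces $U_{I,c}$, and
$$\sum_c(\dim U_{I,c}-1)=\dim\sum_{i\in I}V_{M_i}-d_{B_I}=\rho(I).$$
Thus $\kappa(\hat\pi)=\rho(\pi)$. The next lemma shows that no other partitions of $R$ need to be considered.

\begin{lem}\label{lem:slices}
There is a partition $\pi^*$ of $[m]$ with $\sigma^*=\widehat{\pi^*}$.
\end{lem}

\begin{pf}
The group $G=S_{d_1}\times\cdots\times S_{d_n}$ relabels the levels of the variables. It acts on rows and on functions, with $gU_e=U_{ge}$, so it preserves costs. Since $\sigma^*$ is the unique coarsest partition of minimum cost, $G$ permutes its blocks.

For $E\in\sigma^*$, let $I(E)$ be the set of indices $i$ that occur in rows of $E$. The group is transitive on the rows with a given index. So if $I(E)$ meets $I(E')$, some group element carries $E$ to $E'$, and $I(E)=I(E')$. The sets $I(E)$ therefore form a partition $\pi^*$ of $[m]$.

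Fix $E$ and put $I=I(E)$. Suppose that the rows of $E$ had $k\ge2$ different restrictions to $B_I$. Splitting $E$ by restriction would split $U_E$ into $k$ direct summands and lower the cost by $k-1$. This is impossible, so $E\subseteq E(I,c)$ for some $c$.

Now let $j\notin B_I$. Then $E$ contains a row $(i,b)$ with $j\notin B_i$. The factor $S_{d_j}$ fixes this row, so it maps $E$ to itself. Hence $\prod_{j\notin B_I}S_{d_j}$ preserves $E$. For each $i\in I$, this subgroup is transitive on the rows of $E(I,c)$ with index $i$, and $E$ contains one such row. Therefore $E=E(I,c)$. \qed
\end{pf}

{\bf PROOF of Theorem \ref{thm:main}:}
By Lemma \ref{lem:slices}, $\min_\pi\rho(\pi)=\rho(\pi^*)=r$. If $\pi$ is another minimizer, then $\hat\pi$ has cost $r$ and refines $\sigma^*$, so $\pi$ refines $\pi^*$.

The dimension of $\mathcal C_\Delta$ is the maximal rank of the differential of $\phi_\Delta$, which is $r$. This proves (1). We always have $r\le\rho([m])\le D-1$. If $r=D-1$, then $K(p)=\mathbb Rp$ for generic $p$. If $r<D-1$, then $\dim K(p)\ge2$ for every positive $p$, and $K(p)$ contains other positive tables near $p$. This proves (2).

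For generic $p$, Proposition \ref{prop:lovasz} says that $q\in K(p)$ exactly when $q$ and $p$ are proportional as functionals on each $U_{I,c}$ with $I\in\pi^*$. This space contains the indicator of $\{x_{B_I}=c\}$, so the factor of proportionality is $q(c)/p(c)$. This is statement (3), and it implies that visible conditionals are determined.

Finally, suppose that $p(x_A|x_B)$ is determined at a generic $p$. Fix $b$, and let $U_0$ be spanned by the indicators of $\{x_A=a,\ x_B=b\}$. Then $W_0(p)$ vanishes on the positive tables in $K(p)$, which span $K(p)$. By Corollary \ref{cor:add}, $U_0\subseteq U_{I,c}$ for some $I\in\pi^*$ and some $c$. The indicator of $\{x_B=b\}$ is then supported on $\{x_{B_I}=c\}$, which forces $B_I\subseteq B$. The indicator of $\{x_A=a,\ x_B=b\}$ has a nonzero component in $H_{A\cup B}$, which forces $A\cup B\subseteq M_i$ for some $i\in I$. This proves (4). \qed

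The minimum can be found without listing partitions. The function $\rho$ is submodular on nonempty sets, being the weight of a union minus the weight of an intersection. So $\rho(\pi^*)$ is a value of its Dilworth truncation and can be computed with polynomially many evaluations of $\rho$ \citep[Ch.~48]{Schrijver2003}. Each evaluation is a sum of at most $\sum_i2^{|M_i|}$ terms.

\citet{SS2006} asked how generalized odds ratios relate to the algebra of conditionals. We can say exactly which of them a collection determines. Let $u_1,\ldots,u_k$ be nonzero nonnegative functions, no two proportional, and let $\gamma_1,\ldots,\gamma_k$ be nonzero real numbers with sum zero. Put
$$\theta(q)=\prod_{l=1}^ku_l(q)^{\gamma_l}.$$
Odds ratios of every order, in every marginal or conditional table, have this form. So do relative risks and, since the constant function is allowed, individual cell probabilities.

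\begin{cor}\label{cor:odds}
For generic $p$, the quantity $\theta$ is determined if and only if the $u_l$ can be divided into groups so that each group lies in a single space $U_{I,c}$ with $I\in\pi^*$ and has exponents summing to zero.
\end{cor}

\begin{pf}
Sufficiency follows from Theorem \ref{thm:main}(3). Conversely, if $\theta$ is determined, then by homogeneity it is constant on the positive part of $K(p)$. Group the $u_l$ according to proportionality of their restrictions to $K(p)$. The logarithmic derivatives of nonproportional linear forms have different poles and so are linearly independent. Hence the exponents in each group sum to zero. In particular each group has at least two members, and its span $U_0$ has dimension at least two. Since the members are proportional on $K(p)$, the space $W_0(p)$ vanishes there. Apply Corollary \ref{cor:add} to each of the finitely many possible groups. \qed
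\end{pf}

The partition also shows where the equations for compatibility lie. Let $C=(C^1,\ldots,C^m)$ be a tuple of conditional arrays of the formats prescribed by $\Delta$. For $e=(i,b)$, let $W_e(C)$ be the hyperplane of $U_e$ spanned by the forms
$$C^i(a'|b)\,u^i_{ab}-C^i(a|b)\,u^i_{a'b}.$$

\begin{cor}\label{cor:compat}
Every $C\in\mathcal C_\Delta$ satisfies
\begin{equation}\label{eq:rank}
\dim\sum_{e\in E(I,c)}W_e(C)<\dim U_{I,c}\qquad\mbox{for all }I\in\pi^*\mbox{ and all }c.
\end{equation}
For generic $p$, every tuple $C$ sufficiently close to $\phi_\Delta(p)$ that satisfies (\ref{eq:rank}) lies in $\mathcal C_\Delta$.
\end{cor}

\begin{pf}
If $C=\phi_\Delta(q)$, then all forms in the sum vanish at $q$, while $U_{I,c}$ does not. Conversely, (\ref{eq:rank}) implies that $W(C)=\sum_eW_e(C)$ has dimension at most $r$. Near $\phi_\Delta(p)$ its dimension is at least $r$. So the zero set of $W(C)$ varies continuously on the tuples near $\phi_\Delta(p)$ that satisfy (\ref{eq:rank}). It therefore contains a positive table $q$ near $p$, and $\phi_\Delta(q)=C$. \qed
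\end{pf}

Each condition in (\ref{eq:rank}) is the vanishing of minors of a matrix that is linear in $C$, and it involves only one slice. For full conditionals we have $\rho(I)=D-d_{B_I}\ge D/2$, so $\pi^*$ has a single block. On positive arrays, (\ref{eq:rank}) is then equivalent to the vanishing of the circuit binomials of \citet{SS2006}.

\section{Continuous random variables}

The space $\mathcal P$ is an open subset of a complete metric space, so a generic property holds on a dense subset of it. Let $P_j$ denote integration over $x_j\in[0,1]$, and identify functions that agree almost everywhere. An integrable function $g$ is \emph{free of} $x_j$ if $P_jg=g$. The operators $P_j$ commute, so $g$ is a function of the variables of which it is not free. We say that it \emph{depends} on those variables.

Fix $p\in\mathcal P$, and let $\mathbb E$ denote expectation under $p$. For a probability density $q$ with marginal densities $q_S$, put
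$$f=q/p,\qquad f_S=q_S/p_S=\mathbb E[f|X_S].$$
Then $q$ has the conditional $p(x_A|x_B)$ exactly when $f_{A\cup B}=f_B$.

\begin{defn}
The density $p$ is \emph{complete} if the following holds for all $j,k\in[n]$, not necessarily distinct. If $g$ and $g'$ are integrable, $g$ is free of $x_j$, $g'$ is free of $x_k$, and $\mathbb E[g-g'|X_j,X_k]=0$, then $g=g'$.
\end{defn}

For $j=k$ this is ordinary completeness of the other variables with respect to $X_j$.

\begin{lem}\label{lem:complete}
A generic density in $\mathcal P$ is complete.
\end{lem}

\begin{pf}
Fix $Z=\{j,k\}$, a continuous function $F$ on the cube, and $\varepsilon>0$. Let $\mathcal O$ be the set of $p\in\mathcal P$ for which there is a continuous function $\chi(x_Z)$ with
$$\|P_l(\chi p-F)\|_\infty<\varepsilon\qquad\mbox{for }l\in Z.$$
This set is open. To see that it is dense, take any $p\in\mathcal P$ and a small $\eta>0$, and put
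$$\omega_N=\cos\Big(2\pi N\sum_{l\in Z}x_l\Big),\qquad p'=p+\eta\,\omega_NF,\qquad \chi=2\omega_N/\eta .$$
Then $\chi p'-F=2\omega_Np/\eta+\omega_{2N}F$. By the Riemann--Lebesgue lemma and uniform continuity, $P_l(\chi p'-F)$ tends to zero uniformly as $N\to\infty$. For large $N$, normalizing $p'$ and rescaling $\chi$ gives a member of $\mathcal O$ within $O(\eta)$ of $p$.

Now let $p$ lie in all the sets $\mathcal O$, for all $Z$, all rational $\varepsilon>0$ and all $F$ in a countable dense set. Let $g$ and $g'$ be as in the definition. Then $\int\chi p\,(g-g')=0$, so
$$\int F(g-g')=\int g\,P_j(F-\chi p)-\int g'\,P_k(F-\chi p).$$
The right side is at most $\varepsilon(\|g\|_1+\|g'\|_1)$ in absolute value. Hence $\int F(g-g')=0$ for all continuous $F$, and $g=g'$. \qed
\end{pf}

{\bf PROOF of Theorem \ref{thm:cont}:}
Suppose that $L$ is blocking, and let $p$ be a density in $\mathcal P$ or a positive table. Let $v=\prod_{j\in L}v_j(x_j)$, where each $v_j$ is nonzero, bounded, and has mean zero for the uniform distribution. For small $\varepsilon>0$ put
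$$q=p\,(1+\varepsilon v/p_L).$$
Then $q\ne p$ and $q_L=p_L+\varepsilon v$, so $q$ is a positive distribution. If $M_i\subsetneq L$, then $q_{M_i}=p_{M_i}$. If $L\subseteq B_i$, then $q/p$ is a function of $x_{B_i}$. In both cases the $i$th conditional is unchanged. Thus each of (3) and (4) implies (1). Clearly (2) implies (3).

To prove that (1) implies (2), let $p$ be complete, and suppose that $q\neq p$ has the same $\Delta$-conditionals. The set $L$ of variables on which $f$ depends is nonempty. We show that it is blocking. If $M_i=L$, then $f=f_{M_i}=f_{B_i}$. If $M_i\not\subseteq L$, choose $j\in M_i\setminus L$ and $k\in A_i$. Then $f$ is free of $x_j$, $f_{B_i}$ is free of $x_k$, and
$$\mathbb E[f|X_j,X_k]=\mathbb E[f_{M_i}|X_j,X_k]=\mathbb E[f_{B_i}|X_j,X_k].$$
Completeness again gives $f=f_{B_i}$. So $L\subseteq B_i$ whenever $M_i$ is not a proper subset of $L$, as required.

It remains to prove that (1) implies (4). Put $S_0=[n]$. As long as $S_t$ is nonempty it is not blocking, so there is an index $i=i_{t+1}$ such that $M_i$ is not a proper subset of $S_t$ and $S_t\not\subseteq B_i$. Put $S_{t+1}=S_t\cap B_i$. The sets decrease strictly to some $S_s=\emptyset$, and $M_{i_1}=[n]$. Working backwards from $t=s$, set $d_k=2d_{S_t}$ for $k\in S_{t-1}\setminus S_t$. Then $d_k\ge2d_{S_t}$ whenever $k\notin S_t$.

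Let $I$ be the block of $\pi^*$ containing $i_1$, and put $S=B_I$. Then $\rho(I)=D-d_S$ and $S\subseteq S_1$. Assume that $S\subseteq S_t$ with $1\le t<s$, and suppose that $i=i_{t+1}$ lies in a block $J\ne I$. We have
$$\rho(I\cup J)-\rho(I)=d_S-d_{S\cap B_J}.$$
If $M_i\not\subseteq S_t$, then $\rho(J)\ge d_{M_i}-d_{B_J}\ge d_{M_i}/2\ge d_S$. If $M_i=S_t$, then every subset of $S$ not contained in $B_J$ is an effect of $J$, so $\rho(J)\ge d_S-d_{S\cap B_J}$. In both cases merging $I$ and $J$ does not increase $\rho(\pi^*)$, contrary to $\pi^*$ being the coarsest minimizer. So $i\in I$ and $S\subseteq S_{t+1}$. By induction $S=\emptyset$. Hence $\rho(\pi^*)\ge\rho(I)=D-1$, and Theorem \ref{thm:main}(2) applies. \qed

The construction of the sets $S_t$ is the greedy test mentioned in the introduction. Every blocking set is contained in every $S_t$, by induction on $t$. So the procedure either reaches the empty set or stops at a blocking set.

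We next find the analogue of $\pi^*$. Start with the partition of $[m]$ into singletons, and apply the following moves in any order.
\begin{enumerate}
\item[(M1)] Merge two blocks that have an effect in common.
\item[(M2)] Merge two or more blocks if every effect of their union is an effect of one of them.
\end{enumerate}
Let $\pi^\infty$ be a partition at which the process stops.

\begin{thm}\label{thm:cont2}
A conditional $p(x_A|x_B)$ is determined for generic $p\in\mathcal P$ if and only if it is visible in $\pi^\infty$. Visible conditionals are determined for every complete $p$. Any other conditional fails to be determined on a nonempty open subset of $\mathcal P$.
\end{thm}

\begin{pf}
Let $p$ be complete, and let $q$ have the same $\Delta$-conditionals. We claim that at every stage of the process
\begin{equation}\label{eq:inv}
f_{M_i}=f_{B_J}\qquad\mbox{for every block }J\mbox{ and every }i\in J.
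\end{equation}
This holds at the start, and at the end it shows that visible conditionals are determined.

Consider (M1), with $L\in\mathcal E(J)\cap\mathcal E(J')$. Choose $j\in L\setminus B_J$ and $k\in L\setminus B_{J'}$. By (\ref{eq:inv}), both $f_{B_J}$ and $f_{B_{J'}}$ have conditional expectation $f_{\{j,k\}}$ given $X_j,X_k$. By completeness they are equal. They are then functions of $x_{B_J\cap B_{J'}}$, so both equal $f_{B_{J\cup J'}}$.

Consider (M2), and let $I$ be the union of the merged blocks. The function $\Phi(t)=\sqrt{1+t^2}$ is strictly convex and grows linearly. Taking a conditional expectation of an integrable function $g$ therefore strictly decreases $\mathbb E\Phi(g)$, unless it leaves $g$ unchanged. Choose a merged block $J$ that maximizes $\mathbb E\Phi(f_{B_J})$. Let $L$ be the set of variables on which $f_{B_J}$ depends, so that $f_L=f_{B_J}$. Suppose that $L\not\subseteq B_I$. Then $L\in\mathcal E(I)$, so $L\in\mathcal E(J')$ for some merged block $J'$, and (\ref{eq:inv}) gives $f_L=\mathbb E[f_{B_{J'}}|X_L]$. By maximality $f_L=f_{B_{J'}}$. This forces $L\subseteq B_{J'}$, contradicting $L\in\mathcal E(J')$. Hence $L\subseteq B_I$ and $f_{B_J}=f_{B_I}$. For every merged block $J'$ we have $f_{B_I}=\mathbb E[f_{B_{J'}}|X_{B_I}]$, so maximality gives $f_{B_{J'}}=f_{B_I}$. This proves (\ref{eq:inv}).

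Now suppose that $p(x_A|x_B)$ is not visible, and put $\Delta'=\Delta_{\pi^\infty}$. We first apply Theorem \ref{thm:main} to $\Delta'$ with binary variables. A union of blocks of $\pi^\infty$ has the same effects for $\Delta'$ as for $\Delta$. Since (M1) does not apply, the sets $\mathcal E(I)$ for $I\in\pi^\infty$ are disjoint. At the uniform table, the space $W$ for $\Delta'$ is the sum of the $H_L$ over all these effects, so it has dimension $\rho(\pi^\infty)$. By Proposition \ref{prop:lovasz}, $\pi^\infty$ is a minimizer for $\Delta'$. Since (M2) does not apply, merging any blocks strictly increases the cost. So $\pi^\infty$ is the coarsest minimizer. By Theorem \ref{thm:main}(4) there are positive binary tables $p^0$ and $q^0$, with $p^0$ arbitrarily close to uniform, that have the same $\Delta'$-conditionals but different conditionals of $x_A$ given $x_B$. We regard them as step densities by cutting each axis in half.

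To move from $p^0$ to continuous densities, introduce the projections
$$\Pi_I=\sum_{L\in\mathcal E(I)}\ \prod_{j\in L}(1-P_j)\prod_{j\notin L}P_j,\qquad \Pi=\sum_{I\in\pi^\infty}\Pi_I .$$
They satisfy $\Pi_I\Pi_J=0$ for $I\ne J$. Let $\mathcal B$ be the set of measurable densities with $\|p-1\|_\infty\le\varepsilon$. For $p\in\mathcal B$, define an operator on bounded functions by
$$T_pq=\sum_{I\in\pi^\infty}\Pi_I\big((p/p_{B_I}-1)\,q_{B_I}\big).$$
Fix $\varepsilon$ so small that $T_p$ has norm at most $1/2$ on $L^\infty$ for all $p\in\mathcal B$, and take $\|p^0-1\|_\infty<\varepsilon$.

The $\Delta'$-conditions for a block $I$ say that $q-p\,q_{B_I}/p_{B_I}$ has zero $M_i$-marginal for each $i\in I$. Its $B_I$-marginal is always zero, so they say that it is killed by $\Pi_I$. Since $\Pi_Iq_{B_I}=0$, all the $\Delta'$-conditions together amount to
$$\Pi q=T_pq .$$
Put $v=q^0-\Pi q^0$ and $q(p)=\sum_{k\ge0}T_p^kv$. This is the unique bounded solution of $q=v+T_pq$. It satisfies $\Pi q=T_pq$, and $q(p^0)=q^0$.

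The series converges uniformly, and each term is built from averages, products and quotients of uniformly bounded functions, with denominators bounded below. So $p\mapsto q(p)$ is continuous on $\mathcal B$ for the $L^1$ norm. The set of $p\in\mathcal B$ with
$$q(p)_{A\cup B}\;p_B\ \ne\ q(p)_B\;p_{A\cup B}$$
is therefore open in $\mathcal B$ for that norm, and it contains $p^0$. Smoothing $p^0$ by convolution on the torus shows that this set contains a continuous density with $\|p-1\|_\infty<\varepsilon$. It then contains a neighborhood of that density in $\mathcal P$. For $p$ in this neighborhood and small $s>0$, the density proportional to $p+s\,q(p)$ has the $\Delta'$-conditionals of $p$, and hence its $\Delta$-conditionals. It does not have the conditional $p(x_A|x_B)$. \qed
\end{pf}

\section{Trivariate examples}

Three variables are enough to show the dependence on the numbers of levels and the role of intermediate partitions.

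\begin{exmp}
Take $p(x_1|x_2,x_3)$, $p(x_2|x_1)$ and $p(x_3|x_1)$. A block containing the first conditional and one of the others already costs $D-1$. The two remaining partitions both cost $D-d_2d_3+d_1(d_2+d_3-2)$. So a generic table is determined if and only if
$$d_1(d_2+d_3-2)\ge d_2d_3-1 .$$
For binary $X_1$ this says $(d_2-2)(d_3-2)\le1$. These three arrays thus disclose a generic $2\times3\times3$ table, but they never disclose a positive $2\times3\times4$ table.
\end{exmp}

\begin{exmp}
Take $p(x_1|x_2,x_3)$, $p(x_1|x_2)$ and $p(x_1|x_3)$, numbered in this order. The values of $\rho(\pi)$ for two formats are as follows.
$$\begin{array}{c|ccccc}
 & 1|2|3 & 12|3 & 13|2 & 1|23 & 123\\ \hline
3\times5\times2 & 34 & 29 & 38 & 37 & 29\\
3\times6\times2 & 40 & 34 & 46 & 44 & 35
\end{array}$$
A generic $3\times5\times2$ table is determined. In the $3\times6\times2$ format, the arrays have 40 free entries and the table has 35, yet $\mathcal C_\Delta$ has dimension only 34. Here $\pi^*=12|3$, so the release is generically equivalent to $p(x_1,x_3|x_2)$ together with $p(x_1|x_3)$. By Corollary \ref{cor:odds}, it determines the odds ratios of all three two-way marginals but no cell probability. Corollary \ref{cor:compat} gives six equations, one for each level $l$ of $X_2$:
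$$\det\big(\,C^1(\cdot\,|\,l,1),\ C^1(\cdot\,|\,l,2),\ C^2(\cdot\,|\,l)\,\big)=0 .$$
For continuous variables all three conditionals share the effect $\{1\}$, and a generic density is determined.
\end{exmp}

\begin{exmp}
The collection $p(x_1|x_2,x_3)$, $p(x_1)$ has no blocking set. It determines a generic density, and it determines a generic table exactly when $d_1\ge d_2d_3$. The collection $p(x_1|x_2,x_3)$, $p(x_2)$, $p(x_3)$ has the blocking set $\{2,3\}$ and determines no positive table and no density in $\mathcal P$.

For $p(x_1|x_2)$, $p(x_2|x_3)$, $p(x_3|x_1)$, the move (M2) merges all three conditionals, so the two-way marginals are determined. This is familiar from the uniqueness of the stationary distribution of a Markov chain \citep[compare][]{Evans2015}. The set $\{1,2,3\}$ is blocking, so the joint distribution is never determined.
\end{exmp}

Several questions remain. Corollary \ref{cor:compat} is local and does not describe the inequalities that bound $\mathcal C_\Delta$. With structural zeros Proposition \ref{prop:lovasz} still applies, but the symmetry used in Lemma \ref{lem:slices} is lost. We have not treated mixtures of discrete and continuous variables. Finally, we have let odds ratios appear only as quantities to be determined. Admitting them as data, as in the marginal log-linear parameters of \citet{BR2002}, makes the fibers nonlinear, and we do not know whether a partition formula survives.

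\begin{thebibliography}{99}

\bibitem[Andrews(2017)]{Andrews2017}
Andrews, D.W.K., 2017. Examples of $L^2$-complete and boundedly-complete distributions. J. Econometrics 199, 213--220.

\bibitem[Antolini et~al.(2025)]{ADT2025}
Antolini, D., Dewar, S., Tanigawa, S., 2025. Dilworth truncations and Hadamard products of linear spaces. arXiv:2508.04798.

\bibitem[Arnold et~al.(1999)]{Arnold1999}
Arnold, B.C., Castillo, E., Sarabia, J.M., 1999. Conditional Specification of Statistical Models. Springer, New York.

\bibitem[Bergsma and Rudas(2002)]{BR2002}
Bergsma, W.P., Rudas, T., 2002. Marginal models for categorical data. Ann. Statist. 30, 140--159.

\bibitem[Besag(1974)]{Besag1974}
Besag, J., 1974. Spatial interaction and the statistical analysis of lattice systems. J. Roy. Statist. Soc. Ser. B 36, 192--236.

\bibitem[Chen et~al.(2014)]{CCLN2014}
Chen, X., Chernozhukov, V., Lee, S., Newey, W.K., 2014. Local identification of nonparametric and semiparametric models. Econometrica 82, 785--809.

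\bibitem[Dobra et~al.(2009)]{Dobra2009}
Dobra, A., Fienberg, S.E., Rinaldo, A., Slavkovi\'c, A., Zhou, Y., 2009. Algebraic statistics and contingency table problems: log-linear models, likelihood estimation, and disclosure limitation. In: Emerging Applications of Algebraic Geometry. Springer, New York, pp. 63--88.

\bibitem[Evans(2015)]{Evans2015}
Evans, R.J., 2015. Smoothness of marginal log-linear parameterizations. Electron. J. Stat. 9, 475--491.

\bibitem[Gelman and Speed(1993)]{GS1993}
Gelman, A., Speed, T.P., 1993. Characterizing a joint probability distribution by conditionals. J. Roy. Statist. Soc. Ser. B 55, 185--188.

\bibitem[Gelman and Speed(1999)]{GS1999}
Gelman, A., Speed, T.P., 1999. Corrigendum: Characterizing a joint probability distribution by conditionals. J. Roy. Statist. Soc. Ser. B 61, 483.

\bibitem[Ho\c{s}ten and Sullivant(2002)]{HS2002}
Ho\c{s}ten, S., Sullivant, S., 2002. Gr\"obner bases and polyhedral geometry of reducible and cyclic models. J. Combin. Theory Ser. A 100, 277--301.

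\bibitem[Li(2018)]{Li2018}
Li, B., 2018. Images of rational maps of projective spaces. Int. Math. Res. Not., 4190--4228. arXiv:1310.8453.

\bibitem[Lov\'asz(1977)]{Lovasz1977}
Lov\'asz, L., 1977. Flats in matroids and geometric graphs. In: Combinatorial Surveys. Academic Press, London, pp. 45--86.

\bibitem[Lov\'asz and Yemini(1982)]{LY1982}
Lov\'asz, L., Yemini, Y., 1982. On generic rigidity in the plane. SIAM J. Algebraic Discrete Methods 3, 91--98.

\bibitem[Morton(2013)]{Morton2013}
Morton, J., 2013. Relations among conditional probabilities. J. Symbolic Comput. 50, 478--492.

\bibitem[Newey and Powell(2003)]{NP2003}
Newey, W.K., Powell, J.L., 2003. Instrumental variable estimation of nonparametric models. Econometrica 71, 1565--1578.

\bibitem[Raz and Wigderson(2019)]{RW2019}
Raz, O.E., Wigderson, A., 2019. Subspace arrangements, graph rigidity and derandomization through submodular optimization. In: Building Bridges II. Springer, Berlin, pp. 377--415.

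\bibitem[Schrijver(2003)]{Schrijver2003}
Schrijver, A., 2003. Combinatorial Optimization: Polyhedra and Efficiency. Springer, Berlin.

\bibitem[Slavkovi\'c and Fienberg(2004)]{SF2004}
Slavkovi\'c, A.B., Fienberg, S.E., 2004. Bounds for cell entries in two-way tables given conditional relative frequencies. In: Privacy in Statistical Databases. Lecture Notes in Computer Science 3050. Springer, Berlin, pp. 30--43.

\bibitem[Slavkovi\'c and Sullivant(2006)]{SS2006}
Slavkovi\'c, A.B., Sullivant, S., 2006. The space of compatible full conditionals is a unimodular toric variety. J. Symbolic Comput. 41, 196--209.

\bibitem[Slavkovi\'c et~al.(2015)]{SZP2015}
Slavkovi\'c, A.B., Zhu, X., Petrovi\'c, S., 2015. Fibers of multi-way contingency tables given conditionals: relation to marginals, cell bounds and Markov bases. Ann. Inst. Statist. Math. 67, 621--648.

\end{thebibliography}

\end{document}
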